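# Exactly Universal Quantum Photonic Waveguide Circuits from Unbalanced Couplers at Optimal Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Programmable quantum photonic circuits are designed around 50:50 directional couplers, a ratio that fabricated devices miss. In the first gallium arsenide (GaAs) quantum circuits, couplers with a ratio near 0.3 restricted the operations available and distorted the interference fringes. The known exact remedies repair every Mach-Zehnder interferometer separately, raising the depth of an $N$-mode circuit from $2N$ coupler layers to $3N$ or $4N$. Here, we prove that this overhead is asymptotically unnecessary. A fixed layout with $2N+o(N)$ layers and $N^2+o(N^2)$ couplers implements every $N\times N$ unitary exactly, even when each coupler has its own arbitrary ratio between 15:85 and 85:15. Both counts are optimal to leading order, even for perfect couplers. The layout uses waveguide crossings, and we show that these are needed: without them, couplers of ratio 0.3 require more than $2.7(N-1)$ layers. The results are theoretical and assume lossless, calibrated components.

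## 1. Introduction

Photonic quantum information processing requires accurate unitary transformations of many optical modes. Any such transformation can be built from Mach-Zehnder interferometers (MZIs) [1], and the rectangular mesh of Clements et al. does so with $N(N-1)$ balanced couplers in $2N$ layers [2]. GaAs is an attractive host because it offers sources, detectors and fast modulators. Wang et al. demonstrated its first quantum circuits, with a two-photon interference visibility of 94.9% in a coupler and a two-photon fringe visibility of 84.4% in an electro-optic MZI [3]. Programmable GaAs circuits containing quantum-dot emitters have since followed [4]. The MZI of Ref. [3] also exposed a general obstacle. Its couplers had a ratio near 0.3, and a standard mesh of such devices is not universal.

Several remedies have been developed. Miller's double MZI uses four couplers per cell and tolerates ratios from 15:85 to 85:15 [5]. A three-coupler cell [6] is exact for imbalances up to 25:75 [7]. In a rectangular mesh these cells need $4N$ and $3N$ layers. Cheaper designs have weaker guarantees. Random unitaries drive most MZIs close to the cross state [8,9]. Hamerly et al. used this fact to show that one added splitter, or one added crossing if the errors are correlated, makes the *average* error over random targets vanish at large $N$ [10]. They list the three- and four-coupler cells as the designs that are exact for all targets. Meshes of single couplers [11] and of multiport mixers [12,13] are robust according to numerical and experimental evidence. An exact decomposition with $2N+5$ phase masks is known, but it uses ideal $N$-mode Fourier transforms [14]. To our knowledge, $3N$ layers is the best proved guarantee for all targets with imperfect two-mode couplers. Depth is costly in GaAs: the phase shifters of Ref. [3] are 1 cm long, in waveguides losing 1.6 dB/cm.

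Here, we reduce $3N$ to the optimal $2N+o(N)$, over the full tolerance range of Ref. [5]. Almost all cells in our layout are ordinary MZIs, and none of these has to reach the bar or the cross state. We first build an exact weak interaction between two packets of modes from mismatched MZIs. We then show that every unitary, after inexpensive pre- and post-processing, is a product of interactions that are almost all weak. The use of crossings follows Ref. [10], and operation near a reference setting with a non-singular Jacobian appears in Ref. [15]. Pivoting and random preconditioning are borrowed from numerical linear algebra [16].

## 2. Directional couplers and circuit model

A lossless coupler with ratio $\varepsilon=\sin^2\theta$ has the matrix

$$C(\theta)=\begin{bmatrix}\cos\theta&i\sin\theta\\ i\sin\theta&\cos\theta\end{bmatrix}.\tag{1}$$

A *layer* places couplers on disjoint pairs of $N$ waveguides. The pairs need not be neighbours, so crossings or three-dimensional routing are assumed to be ideal and are not counted. Every waveguide may receive an adjustable phase before, between and after the layers. A *layout* is the list of pairs in each layer. We write $D$ for its depth and $M\le DN/2$ for its number of couplers.

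Fabrication assigns each coupler an angle in an interval $[\theta_-,\theta_+]\subset(0,\pi/2)$. We call a layout *universal* if, for every such assignment and every $U\in\mathrm U(N)$, some choice of phases gives exactly $U$. The phases may depend on the angles, but the layout may not. We assume that

$$\theta_+-\theta_-<\min(2\theta_-,\ \pi-2\theta_+),\tag{2}$$

and let $J\subset(0,\pi/2)$ be the open interval between the two sides of (2). Since $\sin^2(\pi/8)<0.15$, the range $0.15\le\varepsilon\le0.85$ satisfies (2). So does a sufficiently narrow interval around any ratio in $(0,1)$.

A phase common to both inputs of a coupler can be moved to its outputs. Working forward through the circuit therefore leaves one phase per coupler and $N$ final phases. These $M+N$ parameters must cover the $N^2$-dimensional group $\mathrm U(N)$. Every universal layout, including one with perfect couplers, thus obeys the standard bounds

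$$M\ge N(N-1),\qquad D\ge 2(N-1).\tag{3}$$

## 3. Interference with unbalanced couplers

Define the mixing angle $\beta\in[0,\pi/2]$ of a $2\times2$ unitary $T$ by $|T_{21}|=\sin\beta$. Unitaries with equal mixing angles differ only by input and output phases. An MZI with coupler angles $\theta_1,\theta_2$ and internal phase $\varphi$ has

$$\sin^2\beta=\sin^2(\theta_1-\theta_2)+\sin2\theta_1\sin2\theta_2\cos^2(\varphi/2).\tag{4}$$

Two couplers of ratio 0.3 can therefore transfer at most 84% of the light. In general, $\beta$ runs from $|\theta_1-\theta_2|$ to $\min(\theta_1+\theta_2,\pi-\theta_1-\theta_2)$. Hence **every MZI can realise every $2\times2$ unitary whose mixing angle lies in $J$.**

In particular, it realises the real rotations $R(\pm\beta)$ for $\beta\in J$. Two MZIs give $R(\beta)R(-\beta')$, which is any rotation by less than the length $|J|$. If $p|J|>\pi/2$, a chain of $2p$ MZIs therefore gives all of $\mathrm U(2)$. We call this chain a *full cell* and write $c=4p$ for its depth, which is independent of $N$. Full cells provide three standard tools.

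**(a) Small unitaries.** Any unitary on $r$ modes is realised in depth $cr$ [2].

**(b) Permutations.** Any permutation of $N$ modes is realised in depth $O(\log^2N)$. Replace each comparator of Batcher's sorting network [17] by a full cell set to the identity or the swap.

**(c) Low-rank operations.** Let $1\le q\le N/2$. Any $q$ orthonormal vectors can be mapped to the first $q$ coordinate vectors in depth $2cq\log_2(2N/q)$. To do so, divide the modes into groups of $q$, the last possibly smaller, and pair the groups. In each pair, use (a) to compress the vectors into the first group, and repeat with the surviving groups, as in tree-structured QR factorisation [18]. The last round can also fix the basis. The reversed layout realises the inverse map.

If a unitary $W$ has $\operatorname{rank}(W-I)\le q$, it is the identity outside an invariant $q$-dimensional subspace. Compressing this subspace, applying (a) and undoing the compression realises $W$ in depth at most $5cq\log_2(2N/q)$.

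Full cells are too expensive for the bulk of the circuit. There we use the following element, which acts on two *packets* of $m$ modes each. All matrix norms below are operator norms.

**Lemma 1.** *For each $m=2^\ell$ there are a number $\rho>0$, depending only on $m$ and $J$, and a layout on $2m$ modes of depth*

$$d_m=2m+c(2\ell+1)\tag{5}$$

*with the following property. For any coupler angles in $[\theta_-,\theta_+]$ and any $m\times m$ matrix $Z$ with $\|Z\|\le\rho$, the layout realises a unitary that maps $\mathbb C^m\oplus0$ onto $\{(x,Zx):x\in\mathbb C^m\}$.*

We call this layout a *weak element* (see Appendix A). Its MZIs all work near one common angle in $J$. Their combined background transformation is translation invariant, so it can be cancelled in logarithmic depth.

## 4. Manipulation of quantum states

**Theorem 1.** *For every interval satisfying (2), there are universal layouts with*

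$$D=2N+o(N),\qquad M=N^2+o(N^2).\tag{6}$$

*They need $N^2+o(N^2)$ phase shifters. All three counts are optimal to leading order.*

Two further lemmas are needed. Divide $N=nr$ modes into $n\ge2$ blocks of $r$ modes, and put

$$\sigma=2^{-2n^3}5^{-n}.\tag{7}$$

This number is small, but it does not depend on $N$. Call a unitary *regular* if, for $a=1,\dots,n-1$, its leading $ar\times ar$ submatrix has no singular value below $\sigma$.

**Lemma 2.** *For every $U\in\mathrm U(nr)$ there are a permutation matrix $P$ and a unitary $W$, with $\operatorname{rank}(W-I)\le r$, such that $WPU$ is regular.*

The proof, in Appendix B, orders the rows so that few singular values are small and then raises those that are.

**Lemma 3.** *Let $r=km$ with $m=2^\ell$, take $\rho$ from Lemma 1, and put $K=\lceil8m^2(1+\rho^{-2})\sigma^{-2}\ln N\rceil$. There is a layout of depth at most*

$$(N/m)\,d_m+cmn^2K^2\tag{8}$$

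*such that every regular $V$ can be written as $V=B_1GB_2$. Here $B_1$ and $B_2$ are block-diagonal unitaries with $r\times r$ blocks, and the layout realises $G$ for any coupler angles in $[\theta_-,\theta_+]$.*

The proof, in Appendix C, obtains $V$ by reordering a Gram-Schmidt process. A suitable choice of basis within each block makes almost every exchange weak, at positions that are known in advance.

**Proof of Theorem 1.** Fix $m=2^\ell$ and $n\ge2$, and first let $nm$ divide $N$. Lemmas 2 and 3 give

$$U=P^{-1}W^{-1}B_1GB_2.\tag{9}$$

Realise $P^{-1}$ by (b), $W^{-1}$ by (c) with $q=N/n$, the blocks of $B_1$ and $B_2$ in parallel by (a), and $G$ by Lemma 3. None of these layouts depends on $U$ or on the coupler angles. Since $K=O_{m,n}(\log N)$, their total depth satisfies

$$D\le2N+cN\left[\frac{2\log_2m+1}{m}+\frac{2+5\log_2(2n)}{n}\right]+O_{m,n}(\log^2N).\tag{10}$$

For other large $N$, let $q<nm$ be the remainder of $N$ modulo $nm$. By (c), a circuit $\Gamma$ of depth $O_{m,n}(\log N)$ maps the first $q$ columns of $U$ to the first $q$ coordinate vectors. Then $U=\Gamma^{-1}(I_q\oplus U')$, and the construction applies to $U'$. So (10) holds for all large $N$.

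The bracket in (10) is arbitrarily small when $m$ and $n$ are large. The minimum depth is therefore at most $2N+o(N)$. The remaining claims follow from $M\le DN/2$, the count of $M+N$ phases, and (3). ∎

The mode transformation is exact, and it determines the evolution of every multiphoton state. Within the model, all interference is therefore that of an ideal circuit. For example, any pair of modes can be programmed to give a Hong-Ou-Mandel dip of unit visibility for indistinguishable photons, or the pure double-frequency fringe that the unbalanced MZI of Ref. [3] did not produce.

The same depth cannot be reached without crossings if the couplers may be too weak.

**Theorem 2.** *Let $N\ge3$. A universal layout that couples only neighbouring waveguides $j$ and $j+1$ has*

$$D\ge\frac{\pi(N-1)}{2\theta_-}.\tag{11}$$

**Proof.** Give every coupler the angle $\theta_-$, and let $U$ reverse the order of the modes. The sum of the principal angles between two subspaces of equal dimension is a unitarily invariant metric [19]. Let $L_j$ be the span of the first $j$ coordinate vectors. A coupler on the pair $(j,j+1)$ moves $L_j$ by the distance $\theta_-$, while all other couplers and all phases leave it invariant. The reversal moves it by $\frac\pi2\min(j,N-j)$. If there are $M_j$ couplers on this pair, invariance and the triangle inequality give

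$$M_j\theta_-\ge\tfrac\pi2\min(j,N-j).$$

Couplers on $(j,j+1)$ and $(j+1,j+2)$ cannot share a layer, so $D\ge M_j+M_{j+1}$. Taking $j=\lfloor N/2\rfloor$ gives (11). ∎

The coefficient $\pi/(2\theta_-)$ exceeds 2.7 at $\varepsilon=0.3$. It equals 3 at $\varepsilon=1/4$ and exceeds 3.9 at $\varepsilon=0.15$. The three- and four-coupler meshes are thus essentially optimal among crossing-free circuits at the limits of their tolerance ranges. For large $N$, Theorem 1 improves on every crossing-free design whenever $\theta_-<\pi/4$.

## 5. Conclusion

We have shown that unbalanced and mismatched couplers impose no leading-order cost on exactly universal linear optics when crossings are available. Couplers like those of the first GaAs quantum circuits suffice for every $N$-mode operation at depth $2N+o(N)$, compared with $3N$ for the best previous exact design.

The result concerns scaling and sets no experimental record. The constants in the proof are very large, and we claim no advantage over the three-coupler mesh at present chip sizes. Loss, facet reflections, crossing crosstalk and calibration error lie outside the model. It remains open whether the $o(N)$ term can be made small for moderate $N$, and whether (11) is asymptotically attained at every ratio below 50:50.

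## Appendix. A

We prove Lemma 1. Label the modes $(1,x)$ and $(2,x)$, with $x\in\{0,1\}^\ell$. For each $t\in\{0,1\}^\ell$, in a fixed order, apply a column of MZIs pairing $(1,x)$ with $(2,x\oplus t)$. The $m$ columns have total depth $2m$. Set the MZI labelled $(t,x)$ to

$$R(\beta)\exp\begin{bmatrix}0&-\bar z_{t,x}\\ z_{t,x}&0\end{bmatrix},\qquad R(\beta)=\begin{bmatrix}\cos\beta&-\sin\beta\\ \sin\beta&\cos\beta\end{bmatrix}.\tag{A.1}$$

If $\beta\in J$, there is a neighbourhood of $0$ in $\mathbb C^{m^2}$ on which all these matrices have mixing angles in $J$. For $z$ in this neighbourhood they are realisable whatever the coupler angles. Let $T(\beta,z)$ be the product of the columns.

At $z=0$, column $t$ is

$$\begin{bmatrix}\cos\beta\,I&-\sin\beta\,X_t\\ \sin\beta\,X_t&\cos\beta\,I\end{bmatrix},\tag{A.2}$$

where $X_t$ is the permutation $x\mapsto x\oplus t$. The Walsh-Hadamard matrix $H=H^{-1}$ diagonalises every $X_t$. Hence $(H\oplus H)T(\beta,0)(H\oplus H)$ acts only within the pairs $\{(1,x),(2,x)\}$. Since $H$ consists of $\ell$ layers of two-mode gates, $T(\beta,0)^{-1}$ is realised by $2\ell+1$ layers of full cells. We thus realise

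$$G(z)=T(\beta,0)^{-1}T(\beta,z),\qquad G(0)=I,\tag{A.3}$$

in depth $d_m$.

For small $z$, the unitary $G(z)$ maps $\mathbb C^m\oplus0$ onto the graph of $\Psi(z)=G_{21}(z)G_{11}(z)^{-1}$, where the subscripts denote $m\times m$ blocks. At $z=0$ we have $\Psi=0$ and $d\Psi=dG_{21}$. This differential is a real-linear map between spaces of real dimension $2m^2$. Its determinant $\Delta(\beta)$ is a trigonometric polynomial, defined for all real $\beta$.

At $\beta=0$ the differential places $z_{t,x}$ in the matrix entry $(x\oplus t,x)$. Every entry occurs exactly once, so $\Delta(0)\ne0$. Therefore $\Delta$ has finitely many zeros per period, and we can fix $\beta\in J$ with $\Delta(\beta)\neq0$. By the inverse function theorem, the image under $\Psi$ of the admissible neighbourhood contains a ball $\|Z\|\le\rho$. Neither $\beta$ nor $\rho$ depends on the individual coupler angles. ∎

## Appendix. B

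We prove Lemma 2. Write $A_a(V)$ for the leading $ar\times ar$ submatrix of $V$, and $E_a$ for the span of the first $ar$ coordinate vectors. All singular values of a submatrix of a unitary are at most 1.

**Choice of $P$.** Start from $|\det A_n(U)|=1$ and take $a=n,n-1,\dots,2$ in turn. Expand $\det A_a$ by Laplace's formula along its first $(a-1)r$ columns. There are at most $2^N$ terms, and each complementary minor has modulus at most 1. We can therefore reorder the first $ar$ rows so that $|\det A_{a-1}|\ge2^{-N}|\det A_a|$. This does not change $|\det A_b|$ for $b\ge a$. The resulting matrix $V_0=PU$ satisfies

$$|\det A_a(V_0)|\ge2^{-nN}\quad\text{for all }a.\tag{B.1}$$

Put $\tau=2^{-2n^3}$. If $q$ singular values of $A_a(V_0)$ lie below $\tau$, then $\tau^q\ge2^{-nN}$. Hence $q\le r/(2n)$.

**Choice of $W$.** Put $\sigma_a=5^{-a}\tau$. For $a=1,\dots,n-1$ we construct a unitary $W_a$, and set $V_a=W_aV_{a-1}$, such that

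$$\|W_a-I\|\le2\sigma_a,\qquad\operatorname{rank}(W_a-I)\le r/n,\qquad s_{\min}(A_a(V_a))\ge\sigma_a.\tag{B.2}$$

The earlier steps give $\|V_{a-1}-V_0\|\le\sum_{b\ge1}2\sigma_b=\tau/2$. Since $\sigma_a+\tau/2<\tau$, Weyl's inequality shows that at most $r/(2n)$ singular values of $A_a(V_{a-1})$ lie below $\sigma_a$.

The singular value decomposition provides orthonormal bases $f_j$ and $e_j$ of $E_a$ with

$$V_{a-1}f_j=s_je_j+h_j,\qquad h_j\in E_a^\perp.\tag{B.3}$$

By unitarity, the $h_j$ are mutually orthogonal and $\|h_j\|^2=1-s_j^2$. For each $j$ with $s_j<\sigma_a$, rotate the plane spanned by $e_j$ and $h_j$ so that the coefficient of $e_j$ in (B.3) becomes $\sigma_a$. The angle required is $\arcsin\sigma_a-\arcsin s_j\le2\sigma_a$.

These planes are mutually orthogonal, and the $j$th plane is orthogonal to $V_{a-1}f_i$ for $i\ne j$. The product $W_a$ of the rotations therefore replaces the singular values by $\max(s_j,\sigma_a)$, and it satisfies (B.2).

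Later steps change $A_a$ by at most $\sum_{b>a}2\sigma_b\le\sigma_a/2$ in norm. Its final singular values are thus at least $\sigma_a/2\ge\sigma$. Finally, $W=W_{n-1}\cdots W_1$ has $\operatorname{rank}(W-I)\le\sum_a\operatorname{rank}(W_a-I)\le r$. ∎

## Appendix. C

We prove Lemma 3, keeping the notation $A_a$ and $E_a$, with $E_0=0$.

**A well-conditioned decomposition.** Let $F_a=VE_a$. Since $A_a$ is invertible, $\mathbb C^N=F_a\oplus E_a^\perp$. The projection $\Pi_a$ onto $F_a$ along $E_a^\perp$ keeps the first $ar$ coordinates, applies $A_a^{-1}$, and then applies the first $ar$ columns of $V$. Hence $\|\Pi_a\|\le1/\sigma$. This also holds for $\Pi_0=0$ and $\Pi_n=I$.

Put $S_a=F_a\cap E_{a-1}^\perp$. The direct sums above give $F_a=F_{a-1}\oplus S_a$ and $E_{a-1}^\perp=S_a\oplus E_a^\perp$. So $\dim S_a=r$, and

$$F_a=S_1\oplus\dots\oplus S_a,\qquad E_{a-1}^\perp=S_a\oplus\dots\oplus S_n.\tag{C.1}$$

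The projection onto $S_a$ along the other summands is $\Pi_a-\Pi_{a-1}$, of norm at most $2/\sigma$.

Choose an orthonormal basis of each $S_a$ and divide it into $k$ consecutive packets of $m$ vectors. Packet $\mu=(a,i)$ is an $N\times m$ matrix $u_\mu$ with orthonormal columns. If $y$ is in the span of all the other packets, the $S_a$ component of $u_\mu x+y$ has norm at least $\|x\|$. Therefore

$$\|u_\mu x+y\|\ge(\sigma/2)\|x\|.\tag{C.2}$$

**The layout.** Assign packet $(a,i)$ permanently to the $i$th group of $m$ waveguides in block $a$. For any ordering of the packets, successive orthogonalisation gives mutually orthogonal $m$-dimensional spaces $O_\mu$. Here $O_\mu$ is the span of $u_\mu$ projected orthogonally to all earlier packets. Say that a unitary $Q$ *represents* the ordering if, for every $\mu$, its columns assigned to $\mu$ span $O_\mu$.

Initially, order the blocks as $n,n-1,\dots,1$. Finally, order them as $1,2,\dots,n$. In both cases keep $i$ increasing within each block. By (C.1), any representative of the initial ordering is a block-diagonal unitary $B_1$. Any representative of the final ordering is $VB_2^{-1}$ for some block-diagonal unitary $B_2$.

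Pass between the two orderings by odd-even transposition sorting. This sorts $nk=N/m$ items in $N/m$ rounds of disjoint adjacent exchanges, and exchanges each initially inverted pair exactly once [17]. The sequence of exchanges depends only on $n$ and $k$. Packets of the same block are never exchanged.

Exchanging adjacent packets $\mu$ and $\nu$ changes only $O_\mu$ and $O_\nu$, and preserves their sum. It therefore updates a representative by $Q\mapsto QG_j$, where $G_j$ is a unitary on the $2m$ waveguides of these packets. The product $G$ of the updates satisfies $B_1G=VB_2^{-1}$, as required. Light traverses the factors of $G$ from right to left.

Call an exchange of $(a,i)$ and $(b,i')$ *exceptional* if both $i$ and $i'$ exceed $k-K$. There are at most $n^2K^2/2$ exceptional exchanges. Implement each by (a), in depth $2cm$, and use a weak element for every other exchange. This layout obeys (8). It remains to choose the bases so that the weak elements suffice.

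**When a weak element suffices.** Consider an exchange in which $\mu$ initially precedes $\nu$. Let $\Lambda$ be the orthogonal projection onto the orthogonal complement of the packets preceding both. Before the exchange, $O_\mu=\operatorname{ran}\Lambda u_\mu$. Afterwards, $O'_\nu=\operatorname{ran}\Lambda u_\nu$. Let $\gamma<1$ be the largest cosine of an angle between these two spaces.

Every unit vector of $O'_\nu$ has a component of norm at most $\gamma$ in $O_\mu$. So $O'_\nu$ is the graph of a map $O_\nu\to O_\mu$ of norm at most $\gamma/\sqrt{1-\gamma^2}$. If

$$\gamma\le\gamma_0:=\rho/\sqrt{1+\rho^2},\tag{C.3}$$

this norm is at most $\rho$, in any orthonormal bases. Lemma 1 then supplies an update after which the columns assigned to $\nu$ span $O'_\nu$. By unitarity, those assigned to $\mu$ span the new space $O'_\mu$. The element does not control the bases within these spaces. This is harmless, because $\gamma$ does not depend on them and the final bases are absorbed into $B_2$.

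**Choice of bases.** Choose the orthonormal bases of the spaces $S_a$ independently from the Haar measure, and consider a non-exceptional exchange. Since $\gamma$ is symmetric in the two packets, we may now name them so that $\mu=(a,i)$ has $i\le k-K$. Let the columns of $Y$ be an orthonormal basis of $\operatorname{ran}\Lambda u_\nu$. By (C.2) and $\Lambda Y=Y$,

$$\gamma=\max_{x\ne0}\frac{\|Y^\dagger\Lambda u_\mu x\|}{\|\Lambda u_\mu x\|}\le\frac2\sigma\|Y^\dagger u_\mu\|.\tag{C.4}$$

The packet $\nu$ lies in another block, and the packets of block $a$ that enter $\Lambda$ are exactly $(a,1),\dots,(a,i-1)$. Condition on these packets and on all other blocks. This fixes $Y$. Each column of $u_\mu$ is then uniform on the unit sphere of a complex space of dimension $d=(k-i+1)m\ge K+1$.

For such a vector $u$, any fixed unit vector $y$ and $0<t<1$,

$$\Pr(|y^\dagger u|>t)\le(1-t^2)^{d-1}\le e^{-Kt^2}.\tag{C.5}$$

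Take $t=\sigma\gamma_0/(2m)$, so that $Kt^2\ge2\ln N$. There are at most $(N/m)^2/2$ exchanges, and each matrix $Y^\dagger u_\mu$ has $m^2$ entries. By the union bound, with probability at least $1/2$ every entry has modulus at most $t$, for all non-exceptional exchanges simultaneously.

In that event $\|Y^\dagger u_\mu\|\le mt$, and (C.4) gives (C.3). Suitable bases therefore exist for every regular $V$. They affect only the phase settings, not the layout. ∎
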